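# Seesaw over-suppression beyond $Z_3$: an exact classification for $Z_N$ Froggatt–Nielsen models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the type-I seesaw over-suppresses the ratio $R=\Delta m^2_{21}/\Delta m^2_{31}$ in $Z_N$ Froggatt–Nielsen models. For column textures we obtain the exact powers of the expansion parameter $\varepsilon$ in all three light masses, for every $N$, all charges and any number $n\ge3$ of singlets. The effect is not special to $Z_3$, and an unsuppressed off-diagonal Majorana entry is neither necessary nor sufficient for it. For three singlets and $N\to\infty$ it affects a fraction $25/32$ of all charge assignments under the flavon insertion rule used by Ardakanian, $3/8$ under the holomorphic rule and $21/32$ under the two-sided rule. In the holomorphic case we also allow arbitrary doublet charges. Either $R$ scales as $\varepsilon^0$, $\varepsilon^{2N}$ or $\varepsilon^{4N}$, or the squared moduli in one row of the PMNS matrix tend to a permutation of $(1,0,0)$ or $(\frac12,\frac12,0)$. Finally, the original $Z_3$ model, with $\varepsilon=0.015$ and coefficient moduli in $[0.3,3]$, obeys $R<2.2\times10^{-3}$ at every parameter point. No fine-tuning in that range reaches the observed $0.030$.

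## 1 Introduction

Charged fermion masses are strongly hierarchical, while the two heavier neutrinos differ in mass by at most a factor of about six. A flavor symmetry that explains the first fact must avoid imposing the same hierarchy on neutrinos.

The Froggatt–Nielsen (FN) mechanism [1] achieves this easily for a $U(1)$ with non-negative charges, because the singlet charges cancel in the seesaw [2]. For a discrete group the cancellation can fail. Grossman, Nir and Shadmi [3] showed that light masses may then be suppressed, and Fujii, Hamaguchi and Yanagida [4] used this to obtain an ultralight neutrino.

Ardakanian [5] found a severe instance in a $Z_3$ model with neutral doublets and singlet charges $(2,1,0)$. Two masses fall to order $\varepsilon^3$, so that $R\sim\varepsilon^6$, and a Monte Carlo scan indicated that only about $10^{-5}$ of the parameter space approaches the data. A sequel [6] scanned selected charges for $N\le7$. It attributed the effect to pairs of charges that sum to zero modulo $N$, described it as specific to $Z_3$, and noted a recurrence in one $Z_6$ model.

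This leaves a general question: *exactly which $Z_N$ models over-suppress $R$, and can other charges, more singlets or tuned coefficients repair them?*

We answer it analytically. A closed formula gives the mass exponents for all $N$, charges and numbers of singlets, and leads to necessary and sufficient conditions for over-suppression. For holomorphic models we treat charged doublets as well. For the model of ref. [5] we replace the statistical exclusion by a strict one.

Section 2 defines the models, and section 3 computes their spectra. Section 4 classifies over-suppression, and section 5 allows arbitrary doublet charges. Section 6 proves the strict $Z_3$ bound. Section 7 compares with the published scans, section 8 discusses the results and section 9 concludes.

## 2 The $Z_N$ seesaw framework

### 2.1 Type-I seesaw

We take three lepton doublets with charges $\ell_\alpha$, and $n\ge3$ singlet neutrinos with charges $q_j$. All fermions are written as left-handed fields, and Higgs charges are absorbed into the lepton charges. The flavon has charge $-1$ and $\langle\Phi\rangle/\Lambda=\varepsilon$. Dropping overall scales,

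$$
(M_D)_{\alpha j}=c_{\alpha j}\,\varepsilon^{p_{\alpha j}},\qquad (M_R)_{ij}=a_{ij}\,\varepsilon^{t_{ij}},\qquad M_\nu=-M_DM_R^{-1}M_D^T, \tag{2.1}
$$

with complex coefficients and $a_{ij}=a_{ji}$. We label the singular values of $M_\nu$ so that $m_1\le m_2\le m_3$, and define

$$
R=\frac{m_2^2-m_1^2}{m_3^2-m_1^2}.
$$

The data give $R\simeq0.030$ for normal ordering [7]. Inverted ordering corresponds to $R\simeq0.97$ in this labeling. Directly from the definition,

$$
\Big(1-\frac{m_1^2}{m_2^2}\Big)\frac{m_2^2}{m_3^2}\le R\le\frac{m_2^2}{m_3^2}. \tag{2.2}
$$

### 2.2 Flavon insertion rules

Let $[s]\in\{0,\dots,N-1\}$ be the residue of $s$, and let $|s|_N=\min([s],[-s])$. We consider three rules.

| Rule | $p_{\alpha j}$ | $t_{ij}$ | Insertions of $\Phi^\dagger$ |
|---|---|---|---|
| Holomorphic | $[\ell_\alpha+q_j]$ | $[q_i+q_j]$ | none |
| Hybrid | $[\ell_\alpha+q_j]$ | $\lvert q_i+q_j\rvert_N$ | in $M_R$ only |
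| Two-sided | $\lvert\ell_\alpha+q_j\rvert_N$ | $\lvert q_i+q_j\rvert_N$ | everywhere |

The holomorphic rule applies to a superpotential. The textures of ref. [5] follow the hybrid rule. When the doublets share one charge $\ell$, we have a *column texture*, $p_{\alpha j}=p_j$.

Except in section 6, the coefficients are held fixed as $\varepsilon\to0^+$. *Generic* means outside a set of coefficients of Lebesgue measure zero. We write $A\asymp B$ if $A/B$ stays between two positive constants, and $x_+=\max(x,0)$.

## 3 The light spectrum of a column texture

### 3.1 Reduction to an assignment problem

Define the weights

$$
w_{ij}=p_i+p_j-t_{ij}.
$$

A *$k$-assignment* is a choice of $k$ entries in distinct rows and distinct columns. Let $W_k$ be the largest total weight of a $k$-assignment, with $W_0=0$, and set

$$
e_k=W_{n-k+1}-W_{n-k},\qquad g=e_2-e_1. \tag{3.1}
$$

The link between optimal assignments and asymptotic spectra is known from max-plus algebra [8, 9]. The version needed here must also handle the symmetry of $M_R$, the projection onto three doublets and possible mass degeneracies.

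**Lemma 3.1 (Mass exponents).** *For a column texture, $e_1\le e_2\le e_3$, and for generic coefficients*

$$
m_3\asymp\varepsilon^{e_1},\qquad m_2\asymp\varepsilon^{e_2},\qquad m_1\asymp\varepsilon^{e_3},\qquad R\asymp\varepsilon^{2g}.
$$

*Proof.* Write $M_\nu=-CK^{-1}C^T$, where $C=(c_{\alpha j})$ and $K_{ij}=a_{ij}\varepsilon^{-w_{ij}}$. For a meromorphic matrix $X(\varepsilon)$, let $\delta_k(X)$ be the lowest order at $\varepsilon=0$ among its $k\times k$ minors. The product of the $k$ largest singular values is the operator norm of the matrix of these minors, so it is $\asymp\varepsilon^{\delta_k(X)}$.

*Step 1: minors of $K$.* A term in the minor with rows $I$ and columns $J$ corresponds to a bijection $\sigma:I\to J$. The arrows $i\to\sigma(i)$ form cycles, together with paths from $I\setminus J$ to $J\setminus I$. The monomial $\prod a_{i\sigma(i)}$ determines the underlying undirected multigraph, and the direction of each path is forced.

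Two terms with the same monomial therefore differ only by reversing cycles. Reversing a cycle $\gamma$ composes $\sigma$ with the even permutation $\gamma^{-2}$, so the two terms have the same sign and cannot cancel. Hence $\delta_k(K)=-W_k$ generically. Jacobi's identity for the minors of an inverse gives

$$
\delta_k(K^{-1})=W_n-W_{n-k}=e_1+\dots+e_k .
$$

*Step 2: projection.* We can write $K^{-1}=QDQ^T$, with $D$ diagonal and $Q$ holomorphic and invertible at $0$. To do so, perform symmetric Gaussian elimination, always pivoting on an entry of lowest order. If that order is attained only off the diagonal, at $(i,j)$, first add row and column $j$ to row and column $i$.

By the Cauchy–Binet formula, $Q$ does not change $\delta_k$. The orders of the entries of $D$, arranged increasingly, are therefore $e_1\le\dots\le e_n$. The same formula gives $\delta_k(M_\nu)\ge e_1+\dots+e_k$ for $k\le3$. The coefficient of $\varepsilon^{e_1+\dots+e_k}$ in the leading principal $k\times k$ minor of $M_\nu$ is a polynomial in $C$. It is nonzero at $CQ(0)=(\mathbb 1_3\;0)$. Equality thus holds generically, which proves the mass scalings.

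*Step 3: absence of degeneracy.* By eq. (2.2), it remains to show that $\lim m_1/m_2<1$. This is clear if $e_2<e_3$. Otherwise the leading Laurent coefficient $Z$ of $M_\nu^{-1}$ has rank at least two, and the limit is the ratio of its two largest singular values.

The change $C\to GC$, with $G\in GL_3(\mathbb C)$, sends $Z\to G^{-T}ZG^{-1}$. Some $G$ brings $Z$ to $\mathrm{diag}(3,2,1)$ or $\mathrm{diag}(3,2,0)$. The discriminant of $ZZ^\dagger$ is therefore a nonzero real-analytic function of $G$, and it vanishes only on a null set. Since $C\to GC$ preserves null sets, Fubini's theorem shows that the singular values of $Z$ are generically distinct. ∎

We call a charge assignment *over-suppressed* if $g>0$.

### 3.2 Closed formula for the exponents

For a set $S$ of singlets and $x=0,\dots,N-1$, define

$$
F_S(x)=\#\{i\in S:[-q_i]\le x\}-\#\{i\in S:[q_i]\le x\},
$$

$$
T(S)=\begin{cases}\sum_x\big(F_S(x)-\min F_S\big)&\text{(holomorphic)},\\[3pt] \min_{b\in\mathbb Z}\sum_x|F_S(x)-b|&\text{(hybrid)}.\end{cases} \tag{3.2}
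$$

The minimum over $b$ is attained at a median of $F_S$.

**Theorem 3.2 (Spectrum for all $N$ and $n$).** *Consider a holomorphic or hybrid column texture, ordered so that $p_1\le\dots\le p_n$. Then*

$$
e_k=2p_k+T(\{k+1,\dots,n\})-T(\{k,\dots,n\}). \tag{3.3}
$$

*Proof.* We first show that $T(S)=\min_\sigma\sum_{i\in S}t_{i\sigma(i)}$, the minimum being over permutations of $S$. This is the classical matching problem on a circle [10].

Move a token from each $-q_i$ to $q_{\sigma(i)}$ on the cycle $\mathbb Z_N$. The least number of steps is $t_{i\sigma(i)}$, where backward steps are allowed only for the hybrid rule. By conservation of tokens, the net flow from $x$ to $x+1$ is $F_S(x)-b$ for some integer $b$. It must be non-negative in the holomorphic case. The total number of steps is therefore at least $T(S)$.

Conversely, every such integer flow decomposes into closed loops and paths from starting points to end points. These paths define a permutation that costs at most $\sum_x|F_S(x)-b|$. This proves the claim.

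Next put $s=p_i+p_j$. The weight $w_{ij}$ is $s-[s-2\ell]$ or $s-|s-2\ell|_N$, and both are non-decreasing in $s$. Moving the rows and columns of a $k$-assignment to the last $k$ indices, preserving their order, cannot lower its weight. Hence

$$
W_{n-k}=2\sum_{i>k}p_i-T(\{k+1,\dots,n\}),
$$

and eq. (3.1) gives the result. ∎

For example, take the hybrid $Z_3$ model with $\ell=0$ and $q=(0,1,2)$. The successive values of $T$ are $0,0,1,0$. Thus $(e_1,e_2,e_3)=(0,3,3)$, which is the scaling found in ref. [5].

## 4 The over-suppression criterion

In this section the doublets are neutral.

### 4.1 Holomorphic rule

Take $q_i\in\{0,\dots,N-1\}$ and define

$$
h(x)=\#\{i:q_i\le x\}-\#\{i:q_i\ge N-x\},\qquad d=\max_{0\le x<N/2}h(x),
$$

with $x$ an integer. Note that $d\ge h(0)\ge0$.

**Theorem 4.1 (Holomorphic criterion).** *Generically, exactly $\min(d,3)$ light masses are of order one, and the others are of order $\varepsilon^N$. Hence $R\asymp\varepsilon^{2N}$ if $d=1$, and $R\asymp1$ otherwise. As $N\to\infty$, the over-suppressed fraction of the $N^n$ assignments tends to*

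$$
2^{-n}\binom{n}{\lfloor (n-1)/2\rfloor},
$$

*which is $3/8$ for $n=3$.*

*Proof.* Here $w_{ij}=N$ if $q_i+q_j\ge N$, and $w_{ij}=0$ otherwise. Let $\rho$ be the size of a maximum matching in the bipartite graph of nonzero weights. Then $W_k=N\min(k,\rho)$. So $e_k=0$ for $k\le n-\rho$, and $e_k=N$ for larger $k$.

The deficiency form of Hall's theorem [11] states that $n-\rho=\max_I(|I|-|\Gamma(I)|)$, where $\Gamma(I)$ is the set of columns adjacent to the rows $I$. If all charges in $I$ are at most $x$, then $\Gamma(I)\subseteq\{j:q_j\ge N-x\}$, with equality when the charge $x$ occurs in $I$. Thus $n-\rho=\max_{0\le x<N}h(x)$. This equals $d$, because $h(N-1-x)=h(x)$.

Now draw the charges uniformly. With probability tending to one, the distances $|q_i|_N$ are distinct and differ from $0$ and $N/2$. The jumps of $h$ are then $n$ independent fair signs, and $d$ is the maximum of a simple random walk. The reflection principle gives $P(d=1)=P(S_n=1)+P(S_n=2)$, where $S_n$ is the endpoint of the walk. This is the stated expression. ∎

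### 4.2 Hybrid rule

For this rule $w_{ij}=f(q_i+q_j)$, where

$$
f(s)=\begin{cases}0,&0\le s\le N/2,\\ 2s-N,&N/2\le s\le N,\\ N,&N\le s\le 3N/2,\\ 2s-2N,&3N/2\le s\le2N.\end{cases} \tag{4.1}
$$

**Theorem 4.2 (Hybrid criterion).** *Let $n=3$ and $0\le q_1\le q_2\le q_3<N$. If $q_1=q_2$, then $g=0$ exactly when $f(2q_2)+f(2q_3)\ge2f(q_2+q_3)$. If $q_1<q_2$, then $g=0$ exactly when at least one of the following holds:*

1. $4q_2\le N$ *and* $4(q_2+q_3)\le3N$;
2. $q_1+q_2\ge N$ *and* $4q_2\le3N$;
3. $q_1+q_3\ge N$, $2q_2\ge N$ *and* $4q_3\le3N$;
4. $q_1+q_3\ge N$ *and* $4(q_2+q_3)=5N$.

*As $N\to\infty$, the over-suppressed fraction tends to $25/32$.*

*Proof.* Monotonicity of $f$ gives $W_1=w_{33}$ and $e_2=\max(w_{22},\,2w_{23}-w_{33})$. Listing the permutations of three objects gives

$$
e_1+e_2=\max\{w_{11}+e_2,\ \ w_{12}+w_{12},\ \ w_{22}+(2w_{13}-w_{33}),\ \ w_{12}+(w_{13}+w_{23}-w_{33})\}.
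$$

Since $w_{11}\le w_{12}\le w_{22}$ and $w_{13}\le w_{23}$, each candidate is a sum of two terms that are at most $e_2$. So $e_1=e_2$ exactly when both terms of some candidate equal $e_2$. This happens exactly when

$$
\text{(A)}\ \ w_{12}=w_{22}\ge2w_{23}-w_{33},\qquad\text{or}\qquad\text{(B)}\ \ w_{13}=w_{23}\ \text{ and }\ w_{22}=2w_{23}-w_{33}.
$$

For $q_1=q_2$ this is the stated inequality. For $q_1<q_2$, the first equality in (A) or (B) requires two arguments of $f$ to lie on the same plateau.

*(A), lower plateau.* Here $4q_2\le N$, and we need $2f(q_2+q_3)\le f(2q_3)$.

- For $q_3\le N/2$ this reads $(4q_2+4q_3-2N)_+\le(4q_3-N)_+$, which holds.
- For $N/2<q_3\le3N/4$ it reads $q_2+q_3\le3N/4$.
- For $q_3>3N/4$ it fails, since $f(2q_3)=2f(q_3)<2f(q_2+q_3)$.

Together these give condition 1.

*(A), upper plateau.* This is condition 2. The inequality in (A) follows from the convexity of $f$ on $[N,2N]$.

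*(B), lower plateau.* All weights vanish, so (A) already holds.

*(B), upper plateau.* Here $q_1+q_3\ge N$, $q_2+q_3\le 3N/2$ and $f(2q_2)+f(2q_3)=2N$. For $4q_3\le3N$ this is condition 3. For $4q_3>3N$ the last equation becomes $(4q_2-N)+(4q_3-2N)=2N$, which is condition 4. The part of condition 4 with $4q_3\le3N$ is contained in condition 3.

To count assignments, put $y=q_2/N$ and $z=q_3/N$. Ties and condition 4 have zero limiting density. Region 1, region 2 and the part of region 3 outside region 2 have densities

$$
6\int_0^{1/4}y\,(\tfrac34-2y)\,dy=\tfrac5{64},\qquad 6\int_{1/2}^{3/4}(2y-1)(1-y)\,dy=\tfrac18,\qquad 6\int_{1/2}^{3/4}\!\int_y^{3/4}(z-y)\,dz\,dy=\tfrac1{64}.
$$

Their sum is $7/32$. ∎

Refs. [5, 6] consider exactly one neutral singlet. In that case only condition 1 can hold, so it is the whole criterion.

### 4.3 Two-sided rule

Choose signed charges with $p_i=|q_i|\le N/2$. Then

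$$
w_{ij}=\begin{cases}(2p_i+2p_j-N)_+&\text{for equal signs},\\ 2\min(p_i,p_j)&\text{for opposite signs}.\end{cases}
$$

The charges $0$ and $N/2$ may be given either sign. We treat distinct $p_i$, since coincident values can be evaluated directly from eq. (3.1).

**Theorem 4.3 (Two-sided criterion).** *Let $n=3$ and $p_1<p_2<p_3$. Then $g=0$ exactly under the following conditions.*

| Signs | Condition for $g=0$ |
|---|---|
| all equal | $w_{22}=0$ |
| $q_1$ opposite to the others | $w_{22}\le2p_1\le w_{33}$ |
| $q_2$ opposite to the others | $w_{33}+2p_1\ge4p_2$ |
| $q_3$ opposite to the others | $w_{33}\ge4p_2$ |

*As $N\to\infty$, the over-suppressed fraction tends to $21/32$.*

*Proof.* Since $p_i\le N/2$, we have $0\le w_{ij}\le2\min(p_i,p_j)$ and $w_{ii}+w_{33}\le\max(4p_i,w_{33})$. For equal signs, convexity gives $2w_{ij}\le w_{ii}+w_{jj}$.

*All signs equal.* Diagonal assignments are optimal, so $e_k=w_{kk}$. The equality $w_{11}=w_{22}$ holds exactly when $w_{22}=0$.

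*$q_1$ opposite.* Enumeration gives

$$
W_1=\max(2p_1,w_{33}),\quad W_2=\max(4p_1,\,w_{33}+2p_1,\,w_{33}+w_{22}),\quad W_3=w_{33}+\max(4p_1,\,w_{11}+w_{22}).
$$

Now $g=2W_2-W_1-W_3$. If $w_{33}<2p_1$, then $g=2p_1-w_{33}>0$. If $w_{22}>2p_1$, then $g=\min(2w_{22}-4p_1,\,w_{22}-w_{11})>0$. In the remaining range $g=0$.

*$q_2$ opposite.* Here $W_1=\max(2p_2,w_{33})$ and $W_2=\max(4p_2,\,w_{33}+2p_1)$. Deleting the first row from an optimal 3-assignment shows that $e_1\le2p_1$. If the tabulated condition holds, then $e_2=2p_1$ and $W_3\ge w_{33}+4p_1$, so $g=0$. Otherwise $e_2=\min(2p_2,\,4p_2-w_{33})>2p_1$.

*$q_3$ opposite.* Here $W_1=\max(2p_2,w_{33})$ and $W_2=\max(4p_2,w_{33})$. If $w_{33}\ge4p_2$, then $0\le e_1\le e_2=0$. Otherwise, using also $w_{22}-w_{11}\le4(p_2-p_1)$ and $w_{12}-w_{11}\le2(p_2-p_1)$, we find $W_3=4p_2+w_{11}$. Then $e_1=w_{11}<\min(2p_2,\,4p_2-w_{33})=e_2$.

For large $N$ the four sign patterns are equally likely. The gaps $s_0,\dots,s_3$ between $0,p_1,p_2,p_3,N/2$ become uniformly distributed on a simplex. The four conditions read

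$$
s_0+s_1\le s_2+s_3,\qquad |s_1-s_3|\le s_2,\qquad s_2\ge s_1+s_3,\qquad s_2\ge s_0+s_1+s_3 .
$$

They are homogeneous, so the $s_i$ may be replaced by independent exponential variables. The probabilities are $\frac12,\frac12,\frac14,\frac18$, with mean $11/32$. ∎

## 5 Universality across doublet charges

We now drop the column texture and use the holomorphic rule. The charged lepton matrix is $(M_e)_{\alpha j}=y_{\alpha j}\varepsilon^{[\ell_\alpha+r_j]}$, where the singlet charges $r_j$ are arbitrary. Write $M_\nu=U_\nu\,\mathrm{diag}(m_i)\,U_\nu^T$, and let $U_e$ diagonalize $M_eM_e^\dagger$. The PMNS moduli are those of $U=U_e^\dagger U_\nu$.

**Theorem 5.1 (Arbitrary charges).** *For every $N\ge2$, every $n\ge3$, all charges and generic coefficients, the following hold.*

*(a) If the doublet charges are all equal, then $R\asymp1$, $R\asymp\varepsilon^{2N}$ or $R\asymp\varepsilon^{4N}$. All three cases occur for every $N\ge3$.*

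*(b) Otherwise, one row of $U$ has moduli*

$$
(1,0,0)+O(\varepsilon)\qquad\text{or}\qquad\big(\tfrac1{\sqrt2},\tfrac1{\sqrt2},0\big)+O(\varepsilon),
$$

*up to a permutation. In the second case the two mixed neutrinos have mass ratio $1+O(\varepsilon)$.*

*Proof.* (a) The weights are

$$
w_{ij}=2\ell+N\Big\lfloor\frac{p_i+p_j-2\ell}{N}\Big\rfloor .
$$

Since $0\le p_i+p_j\le2N-2$, any two weights differ by at most $2N$. Adding or deleting one entry of an optimal assignment shows that every $e_k$ lies between the smallest and largest weight. Also $e_k\equiv2\ell\pmod N$. Hence $g\in\{0,N,2N\}$.

By theorem 4.1, $\ell=0$ gives $g=0$ for $q=(0,0,0)$ and $g=N$ for $q=(0,1,N-1)$. For $\ell=-1$ and $q=(1,0,0)$, we have $w_{ij}=b_i+b_j$ with $b=(-1,N-1,N-1)$. Then $e_k=2b_k$ and $g=2N$.

(b) Some doublet charge occurs exactly once. Call it $\ell_1$, and let $\mathbf e=(1,0,0)^T$. Both $M_\nu$ and $M_e$ are generically invertible, because at $\varepsilon=1$ the matrices $M_D$, $M_e$ and the symmetric $M_R$ are arbitrary.

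Put $\omega=e^{2\pi i/N}$ and $\Omega=\mathrm{diag}(\omega^{\ell_\alpha})$. Equation (2.1) implies

$$
M_\nu(\omega\varepsilon)=\Omega\,M_\nu(\varepsilon)\,\Omega .
$$

Expand $M_\nu=\varepsilon^v(X+O(\varepsilon))$ with $X\ne0$, where $v$ may be negative. Then

$$
X_{\alpha\beta}=0\quad\text{unless}\quad\ell_\alpha+\ell_\beta\equiv v\pmod N. \tag{5.1}
$$

The leading coefficient of $M_\nu^{-1}$ obeys a rule of the same form. With $\hat m_i=\varepsilon^{-v}m_i$, the columns $u_i$ of $U_\nu$ satisfy

$$
X\bar u_i=\hat m_iu_i+O(\varepsilon). \tag{5.2}
$$

We show that the first row of $U_\nu$ has one of the stated forms.

*Case 1: the first row of $X$ is nonzero.* By eq. (5.1) and the uniqueness of $\ell_1$,

$$
X=\mu\,\mathbf e\mathbf e^T+X'\qquad\text{or}\qquad X=\mu\,(\mathbf e\mathbf f^T+\mathbf f\mathbf e^T)+X',\qquad\mu\neq0 .
$$

The first form applies when $v\equiv2\ell_1$. In the second, $\mathbf f$ is a unit vector supported on the doublets of charge $v-\ell_1$. In both, $X'$ is supported on the remaining indices. Thus $XX^\dagger=|\mu|^2\Pi_E+X'X'^\dagger$, where $\Pi_E$ projects onto $E=\mathrm{span}(\mathbf e)$ or $E=\mathrm{span}(\mathbf e,\mathbf f)$.

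Multiplying the first row of $M_D$ by $\lambda>0$ multiplies $\mu$ by $\lambda^2$ or $\lambda$, and leaves $X'$ unchanged. So $|\mu|^2$ is an eigenvalue of $X'X'^\dagger$ for at most finitely many $\lambda$. By Fubini's theorem, generically it is not one.

Perturbation theory for an isolated eigenvalue now places $\dim E$ of the vectors $u_i$ within $O(\varepsilon)$ of $E$, with $\hat m_i=|\mu|+O(\varepsilon)$. The others lie within $O(\varepsilon)$ of $E^\perp$. If $\dim E=1$, this gives the first form.

If $\dim E=2$, the first component of eq. (5.2) gives $|\mathbf f^\dagger u_i|=|\mathbf e^\dagger u_i|+O(\varepsilon)$ for both vectors near $E$. The squares of these two numbers sum to $1+O(\varepsilon^2)$. Hence $|\mathbf e^\dagger u_i|=1/\sqrt2+O(\varepsilon)$, which gives the second form.

*Case 2: the leading coefficient of $M_\nu^{-1}$ has a nonzero first row.* Apply case 1 to $M_\nu^{-1}=\bar U_\nu\,\mathrm{diag}(1/m_i)\,\bar U_\nu^T$, with $\lambda$ replaced by $1/\lambda$.

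*Case 3: both first rows vanish.* Since $\hat m_3\to\|X\|>0$, eq. (5.2) gives $\mathbf e^\dagger u_3=O(\varepsilon)$. The same argument for the inverse gives $\mathbf e^\dagger u_1=O(\varepsilon)$. The row is therefore $(0,1,0)+O(\varepsilon)$ in modulus.

Finally, let $Y$ be the leading coefficient of $M_e$ or of $(M_e^{-1})^T$. Its nonzero entries share one value of $\ell_\alpha+r_j$ modulo $N$. The support of its first row is thus disjoint from those of the other rows, so $\mathbf e$ is an eigenvector of $YY^\dagger$.

If that row is nonzero, rescaling the first row of $M_e$ shows that the eigenvalue is generically simple. If it vanishes for both matrices, then $\mathbf e$ is orthogonal to the heaviest and lightest states up to $O(\varepsilon)$, as in case 3. Either way, one column of $U_e$ equals $\mathbf e+O(\varepsilon)$ up to a phase. The corresponding row of $U$ has the moduli of the first row of $U_\nu$, up to $O(\varepsilon)$. ∎

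## 6 A strict bound for the $Z_3$ model

We return to the model of ref. [5], in its original ordering $q=(2,1,0)$:

$$
M_D=(\varepsilon^2\mathbf c_1,\ \varepsilon\,\mathbf c_2,\ \mathbf c_3),\qquad M_R=\begin{pmatrix}B&\mathbf b\\ \mathbf b^T&a_{33}\end{pmatrix},\qquad B=\begin{pmatrix}a_{11}\varepsilon&a_{12}\\ a_{12}&a_{22}\varepsilon\end{pmatrix},\qquad \mathbf b=\varepsilon\begin{pmatrix}a_{13}\\ a_{23}\end{pmatrix}.
$$

**Theorem 6.1 (No fine-tuned solution).** *Let $0<\varepsilon\le0.015$, and let all coefficients have moduli in $[0.3,3]$ and arbitrary phases. Then*

$$
R<1.9\times10^8\,\varepsilon^6<2.2\times10^{-3}.
$$

*Proof.* A common rescaling of the coefficients leaves $R$ unchanged, so take the moduli in $[1,10]$. Put $\eta=10\varepsilon\le0.15$. From $|\det B|\ge|a_{12}|^2(1-\eta^2)$ we obtain

$$
|(B^{-1})_{12}|\le\frac1{1-\eta^2},\qquad |(B^{-1})_{ii}|\le\frac{\eta}{1-\eta^2},\qquad |(B^{-1}\mathbf b)_i|\le\frac{\eta}{1-\eta}\le\frac3{17}.
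$$

The Schur complement $s=a_{33}-\mathbf b^TB^{-1}\mathbf b$ therefore satisfies $0.947\le|s|\le10.053$. Let $A=(\varepsilon^2\mathbf c_1,\ \varepsilon\,\mathbf c_2)$. Block inversion gives the exact identity

$$
-M_\nu=\Delta+\frac{\mathbf z\mathbf z^T}{s},\qquad \Delta=AB^{-1}A^T,\qquad \mathbf z=\mathbf c_3-AB^{-1}\mathbf b. \tag{6.1}
$$

Since $\|\mathbf c_j\|^2\le300$,

$$
\|\Delta\|\le\frac{300\,(\eta\varepsilon^4+2\varepsilon^3+\eta\varepsilon^2)}{1-\eta^2}\le3684\,\varepsilon^3<0.0125 .
$$

Each component of $\mathbf z$ has modulus at least $1-\frac{30}{17}(\varepsilon+\varepsilon^2)>0.973$. The rank-one term in eq. (6.1) thus has norm at least $3(0.973)^2/10.053>0.2825$.

Adding $\Delta$ shifts each singular value by at most $\|\Delta\|$. Hence $m_2\le3684\,\varepsilon^3$ and $m_3>0.27$. Equation (2.2) gives $R\le(3684/0.27)^2\varepsilon^6<1.9\times10^8\,\varepsilon^6$. ∎

The proof uses no lower bound on $a_{11},a_{22},a_{13}$ or $a_{23}$. It therefore also covers the holomorphic $Z_3$ texture. Permuting the charges only relabels the singlets.

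The constant is close to optimal. With $\omega=e^{2\pi i/3}$ and $\varepsilon=0.015$, take

$$
\mathbf c_1=\mathbf c_2=10\,(1,1,1)^T,\quad \mathbf c_3=(1,\omega,\omega^2)^T,\quad a_{12}=a_{13}=a_{23}=1,\quad a_{11}=a_{22}=-10,\quad a_{33}=10 .
$$

Then $m_1=0$. In the orthonormal basis along $\mathbf c_2$ and $\mathbf c_3$, eq. (6.1) becomes

$$
-M_\nu\simeq\begin{pmatrix}0.01243&-0.0008\\-0.0008&0.3000\end{pmatrix},
$$

so $R\simeq1.7\times10^{-3}$.

## 7 Comparison with published scans

Table 1 evaluates the hybrid exponents for all assignments listed in table 1 of ref. [6]. The exponents account for the six medians reported there. They also settle the five cases for which $R$ was not computed, and all five are over-suppressed.

| Group | Charges | $(e_1,e_2,e_3)$ | Scaling of $R$ | Median $R$ in ref. [6] |
|---|---|---|---|---|
| $Z_3$ | $(0,1,2)$ | $(0,3,3)$ | $\varepsilon^6$ | $4.1\times10^{-11}$ |
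| $Z_4$ | $(0,1,2)$ | $(0,0,4)$ | $1$ | $0.042$ |
| $Z_4$ | $(0,2,3)$ | $(0,4,4)$ | $\varepsilon^8$ | not computed |
| $Z_4$ | $(0,1,3)$ | $(0,4,4)$ | $\varepsilon^8$ | not computed |
| $Z_5$ | $(0,1,2)$ | $(0,0,3)$ | $1$ | $0.064$ |
| $Z_5$ | $(0,3,4)$ | $(0,5,6)$ | $\varepsilon^{10}$ | not computed |
| $Z_5$ | $(0,2,3)$ | $(0,5,5)$ | $\varepsilon^{10}$ | not computed |
| $Z_6$ | $(0,1,2)$ | $(0,0,2)$ | $1$ | $0.064$ |
| $Z_6$ | $(0,2,4)$ | $(0,6,6)$ | $\varepsilon^{12}$ | $5.6\times10^{-13}$ |
| $Z_7$ | $(0,1,2)$ | $(0,0,1)$ | $1$ | $0.064$ |
| $Z_7$ | $(0,2,4)$ | $(0,3,7)$ | $\varepsilon^6$ | not computed |

**Table 1.** Exact exponents for the hybrid rule with neutral doublets. The value of $\varepsilon$ used in ref. [6] depends on the assignment.

The proposed diagnostic, a pair with $q_i+q_j\equiv0\pmod N$ and $i\ne j$, fails in both directions. The $Z_7$ charges $(0,2,4)$ contain no such pair, yet give $R\asymp\varepsilon^6$. The $Z_4$ charges $(1,2,3)$ contain one, yet have exponents $(4,4,4)$ and $R\asymp1$.

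Ref. [5] reports scan maxima between $2.7\times10^{-3}$ and $0.093$ in its tables 2 and 4. All of them exceed the bound of theorem 6.1, so they cannot arise from the ensemble as it is stated there. We have not identified the cause of the discrepancy. The exclusion of that model is stronger than the scans suggested.

## 8 Discussion

### 8.1 Escape routes

**Changing the singlet charges** can remove over-suppression within $Z_3$ itself. For example, $q=(0,0,2)$ gives exponents $(0,0,3)$ under both the hybrid and holomorphic rules. The observed $R$ must then come from order-one coefficients, as in neutrino anarchy [12]. If the singlets need not share the charges of the other right-handed fermions, the mass ratio alone calls for neither $N\ge4$ nor a non-abelian group.

**Adding singlets or increasing $N$** cannot produce a mild parametric hierarchy in a holomorphic column texture. The smallest nonzero exponent of $R$ is $2N$, and $\varepsilon^{2N}\le5.1\times10^{-8}$ at $\varepsilon=0.015$. Obtaining $\varepsilon^{2N}\simeq0.03$ requires $\varepsilon\gtrsim0.4$.

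**Giving the doublets unequal charges** leads, in the holomorphic case, to theorem 5.1(b). The first row pattern conflicts with the largest measured modulus, $|U_{e1}|\simeq0.82$. In the second, identifying the vanishing entry with $U_{e3}$ gives $\sin^2\theta_{12}=\frac12+O(\varepsilon)$. The measured value is $0.3092\pm0.0087$ [13].

### 8.2 Relation to earlier work

The suppression mechanism, including mass ratios of order $\varepsilon^N$ in particular models, is due to refs. [3, 4]. The $\varepsilon^6$ scaling of the $Z_3$ model is due to ref. [5]. Our contributions are the general formula, the exact criteria and their densities, theorem 5.1 and the strict bound.

Theorem 5.1(b) is closest to the work of Reyimuaji and Romanino [14]. They classified symmetric limits for arbitrary groups and found that the viable ones are anarchical or have an inverted spectrum with a degenerate pair. They apply the symmetry to the Weinberg operator, and rotations among massless states remain undetermined. For the narrower class considered here, our result includes those rotations and allows $M_R$ to be singular at $\varepsilon=0$. Selection rules of the type (5.1) are familiar from expansions about modular fixed points [15].

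### 8.3 Scope and open questions

All results concern the tree-level matrices (2.1) with canonical kinetic terms. Sections 3–5 are asymptotic, with constants that depend on the coefficients. Only theorem 6.1 is uniform at finite $\varepsilon$.

We have not classified unequal doublet charges when $\Phi^\dagger$ insertions are allowed. Models with several flavons also lie outside the analysis, and they admit further mechanisms [3].

## 9 Conclusions

We have extended seesaw over-suppression from a single $Z_3$ example to a classification. The results are as follows.

1. The **light mass exponents** of every $Z_N$ column texture follow from eq. (3.1), for any number $n\ge3$ of singlets. For the holomorphic and hybrid rules they have the closed form (3.3).

2. Over-suppression obeys **exact criteria** on the charges. For three singlets its limiting frequency is $3/8$, $25/32$ or $21/32$, according to the insertion rule.

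3. In holomorphic models with **arbitrary charges**, a limiting PMNS matrix without zeros generically forces $R$ to scale as $\varepsilon^0$, $\varepsilon^{2N}$ or $\varepsilon^{4N}$.

4. The $Z_3$ model with charges $(2,1,0)$ is **excluded throughout its stated coefficient range**. Its ratio $R$ always lies more than a factor of 13 below the observed value.

## References

[1] C. D. Froggatt and H. B. Nielsen, Nucl. Phys. B 147 (1979) 277.

[2] A. Rasin and J. P. Silva, Phys. Rev. D 49 (1994) 20, hep-ph/9309240.

[3] Y. Grossman, Y. Nir and Y. Shadmi, *Large mixing and large hierarchy between neutrinos with Abelian flavor symmetries*, hep-ph/9808355.

[4] M. Fujii, K. Hamaguchi and T. Yanagida, *Reheating-temperature independence of cosmological baryon asymmetry in Affleck–Dine leptogenesis*, hep-ph/0102187.

[5] N. Ardakanian, *From seesaw over-suppression to trimaximal mixing: why $A_4$ is the minimal resolution of the $Z_3$ neutrino failure*, arXiv:2603.21264.

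[6] N. Ardakanian, *Mass hierarchies without mixing: Abelian Froggatt–Nielsen models with uncharged left-handed doublets*, arXiv:2604.01055.

[7] I. Esteban et al., *NuFit-6.0*, JHEP 12 (2024) 216, arXiv:2410.05380.

[8] M. Akian, R. Bapat and S. Gaubert, *Perturbation of eigenvalues of matrix pencils and the optimal assignment problem*, C. R. Math. 339 (2004) 103.

[9] J. Hook, *Max-plus singular values*, MIMS EPrint 2014.7.

[10] M. Werman, S. Peleg, R. Melter and T. Y. Kong, *Bipartite graph matching for points on a line or a circle*, J. Algorithms 7 (1986) 277.

[11] O. Ore, *Graphs and matching theorems*, Duke Math. J. 22 (1955) 625.

[12] L. J. Hall, H. Murayama and N. Weiner, *Neutrino mass anarchy*, hep-ph/9911341.

[13] JUNO Collaboration, *First measurement of reactor neutrino oscillations at JUNO*, arXiv:2511.14593.

[14] Y. Reyimuaji and A. Romanino, *Can an unbroken flavour symmetry provide an approximate description of lepton masses and mixing?*, arXiv:1801.10530.

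[15] P. P. Novichkov, J. T. Penedo and S. T. Petcov, *Fermion mass hierarchies, large lepton mixing and residual modular symmetries*, arXiv:2102.07488.
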